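\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\q}{\quad}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\bs}{\par\bigskip}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\begin{document}
\title[Aomoto complexes in positive characteristic]{Aomoto complexes of complex arrangements\\in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} For a complex arrangement of $d$ hyperplanes of rank at least 3, we show that the first cohomology of an Aomoto complex with nowhere zero weights has dimension $O(\log d)$, uniformly in the coefficient field. The dimension is bounded by an absolute constant if the resonant edges of codimension 2 all have multiplicity 4, or all have multiplicity 5. This bounds the Aomoto-Betti numbers of Papadima and Suciu, and also the unipotent part of the first Milnor cohomology modulo $p$. The proof combines a Hermitian form of the Hirzebruch inequality with a descent argument near pairs of almost parallel lines.
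\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $X=\bigcup_{k=1}^dX_k$ be a reduced hyperplane arrangement of rank at least 3 in a complex projective space, and $U$ be its complement. Let $K$ be any field. Set $\A^{\bullet}:=H^{\bullet}(U,K)$. The elements $\om^{\al}$ of $\A^1$ correspond to the $\al=(\al_k)\in K^d$ with $\sum_k\al_k=0$. We study the number
$$b(\al):=\dim_KH^1(\A^{\bullet},\om^{\al}\wedge)$$
under the hypothesis
$$\al_k\ne0\q(\forall\,k\in[1,d]).\leqno(1)$$
(Without (1) it can be $d-3$, as is seen by adding one line to a pencil.)
\sk
For $K=\C$ the Aomoto complex computes the cohomology of a rank 1 local system if the residues satisfy the condition in \cite{ESV}, \cite{STV}. Saito \cite{Sa} relaxed this condition, but suitable residues still need not exist for the local systems coming from the Milnor fiber $F$. In positive characteristic there is a comparison which needs no condition. For a prime $p$ dividing $d$, set $\be_p:=b(1,\dots,1)$ with $K=\F_p$, and put $\be_p:=0$ for the other primes. By Papadima and Suciu \cite{PS1}, these {\it Aomoto-Betti numbers} satisfy
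$$\dim H^1(F,\C)_{\lambda}\les\be_p\q\hbox{if $\,\lambda\ne1\,$ has $p$-power order.}\leqno(2)$$
By Xie, Yu and Zheng \cite{XYZ}, all the eigenvalues have order at most 5, so (2) applies to every $\lambda\ne1$ which occurs. The $\be_p$ also detect torsion in $H_1(F,\Z)$, see Yoshinaga \cite{Yo}.
\sk
How large can these numbers be? In characteristic 0, a nonzero class gives a pencil with $b(\al)+2$ completely reducible members, and hence $b(\al)$ is bounded, see \cite{FY}, \cite{PY}. This mechanism fails in characteristic $p$, see \cite{Fa}. It is shown in \cite{PS2} that $\be_3\les2$ if no edge of codimension 2 has multiplicity properly divisible by 3. No example with $\be_p>2$ seems to be known, but the general upper bounds which we know of are linear in $d$. Linear growth does occur for matroids, see Remark~(i) after (4.4). We prove the following.
\msn
{\bf Theorem 1.} {\it There is an absolute constant $C$ such that $b(\al)\les C\log d$ for any $X$ as above, any field $K$, and any $\al$ satisfying $(1)$.}
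\ms
For an edge $Z$ of codimension 2, set $I_Z:=\{k\mid X_k\supset Z\}$, $m_Z:=|I_Z|$, and $\al_Z:=\sum_{k\in I_Z}\al_k$. We call $Z$ {\it resonant} if $m_Z\ges3$ and $\al_Z=0$.
\msn
{\bf Theorem 2.} {\it There are absolute constants $C,\ep>0$ such that $b(\al)\les C$ whenever $\al$ satisfies $(1)$, and for $m=4$ or for $m=5$ we have}
$$\sum_{Z\,{\rm resonant},\,\,m_Z\ne m}m_Z^2\les\ep\,d^2.\leqno(3)$$
\sk
Let $H^1(F,\F_p)_1$ be the generalized eigenspace of the monodromy for the eigenvalue 1.
\msn
{\bf Corollary 1.} {\it There is an absolute constant $C$ such that for any prime $p$
$$\be_p\les C\log d,\q\dim H^1(F,\F_p)_1\les d-1+C\log d.$$
In particular, if $d$ is a power of $p$, then the $p$-primary torsion of $H_1(F,\Z)$ is generated by at most $C\log d$ elements. In all these assertions $C\log d$ can be replaced by $C$ if no $m_Z>5$ is divisible by $p$.}
\ms
For $p=3$ the last bound on $\be_p$ is the theorem of \cite{PS2} quoted above. For $p=2$ its hypothesis allows any number of quadruple points, as in the Hesse arrangement and the example of \cite{Yo}. These results fall short of the bound $\be_p\les2$ suggested by the examples. We do not remove the logarithm in general, the constants are not computed, and the combinatorial invariance of $b_1(F)$ is not decided here.
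\sk
The geometric input concerns line arrangements. We identify lines with their indices. For $T\subset[1,d]$ and a singular point $P$ of $X$, set
$$t:=|T|,\q a_P:=|I_P\cap T|,\q b_P:=m_P-a_P.$$
A {\it $T$-pair} is an ordered pair of distinct lines whose first member is in $T$.
\msn
{\bf Theorem 3.} {\it There is $c>0$ such that the following hold for any line arrangement $X\subset\PP^2$ with $d\ges2$.
\skn
{\rm(i)} If $m_P<2d/3$ for all $P$, then at least $cd^2$ singular points have $m_P\les3$.
\skn
{\rm(ii)} If $m\in\{4,5\}$ and $t\ges1/c$, then at least $ct^2$ $T$-pairs meet at points $P$ with $m_P\ne m$ or $a_P\les2$.}
\ms
Langer's version of the Hirzebruch inequality \cite{La} gives (i) with 3 replaced by 4, see \cite{dZ}. Quadruple points are the borderline case of that inequality. We use its Hermitian proof, due to de Borbon and Panov \cite{BP}, to show that almost all the singular points of a counterexample would carry almost tight frames. Such an arrangement is forced to be nearly real close to two almost parallel lines, and there Kelly's proof of the Sylvester-Gallai theorem (see \cite{Co}) can be applied. To deduce Theorem~1 we also use the complex Szemer\'edi-Trotter theorem \cite{To}, \cite{Za}, and a doubling argument known from the theory of locally decodable codes, compare \cite{DS}.
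\sk
Section~1 excludes almost tight arrangements, and Section~2 deduces Theorem~3. Section~3 treats a closure operation on sets of lines. Section~4 applies it to Aomoto complexes and Milnor fibers.
\bs\bs
\vbox{\centerline{\bf 1. Tight quadruples}
\bsn
In this section we show that a positive proportion of the intersections of a large line arrangement are not almost tight.}
\msn
{\bf 1.1.~Definitions.} Four directions in a Hermitian plane, given by unit vectors $e_i$, are {\it $\ep$-tight} if $\sum_ie_ie_i^*-2\,{\rm Id}$ has operator norm at most $\ep$. Writing $e_i=(u_i,v_i)$ in unitary coordinates, we then have
$$\textstyle\bigl|\sum_i|u_i|^2-2\bigr|\les\ep,\q\bigl|\sum_i|v_i|^2-2\bigr|\les\ep,\q\bigl|\sum_iu_i\bar v_i\bigr|\les\ep.\leqno(1.1.1)$$
A direction $(u,v)$ is {\it real} if $u\bar v\in\R$. Four real directions with angles $\phi_j$ are $0$-tight if and only if $\sum_j\exp(2i\phi_j)=0$, that is, if and only if they form two orthogonal pairs.
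\sk
Consider a finite set of lines with a subset $T$, either in $\C^2$ with the Euclidean metric or in $\PP^2$ with a Fubini-Study metric. A {\it $T$-point} is a singular point lying on a line of $T$. It is {\it $\ep$-good} if its multiplicity is at most 5, and each $T$-pair meeting there is contained in an $\ep$-tight quadruple of distinct lines of the arrangement through this point, at least three of which are in $T$. The other $T$-points are {\it $\ep$-bad.}
\msn
{\bf Lemma~1.2.} {\it There are $\delta>0$ and $\kappa\in(0,1)$ with the following property. Let $L_1,\dots,L_4$ be distinct lines through $Z\in\C^2$ whose directions are $\delta$-close to a real $0$-tight quadruple. Let $M$ be a line whose direction is $\delta$-close to a real one, and assume $h:=\dist(Z,M)>0$. Then there are $i\ne j$ with $j\ne4$ such that $Z':=L_i\cap M$ satisfies}
$$|Z'-Z|\les2h,\q0<\dist(Z',L_j)\les\kappa h.$$
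\skn
{\it Proof.} Let $e$ be a unit direction vector of $M$. We have
$$|Z'-Z|=\frac{h}{|\det(e_i,e)|},\q\dist(Z',L_j)=\frac{h\,|\det(e_i,e_j)|}{|\det(e_i,e)|}.\leqno(1.2.1)$$
By compactness it suffices to find $i\ne j$, $j\ne4$ with
$$|\det(e_i,e)|>\tfrac12,\q|\det(e_i,e_j)|<|\det(e_i,e)|,$$
when all the directions are real and the quadruple is $0$-tight (repetitions being allowed).
\sk
Measure angles from the normal of $M$. Let $\{\phi,\phi+\pi/2\}$ be the orthogonal pair containing $L_4$, and $\{\psi,\psi+\pi/2\}$ be the other, where $|\phi|,|\psi|\les\pi/4$. Take $L_i$ with angle $\phi$, so that $|\det(e_i,e)|=\cos\phi\ges1/\sqrt2$. One line $L_j$ of the second pair has $|\det(e_i,e_j)|\les1/\sqrt2$. This choice works unless $|\phi|=\pi/4$ and $\psi=0$. In that case take $L_i$ with angle $0$, and let $L_j$ be the member of the first pair with $j\ne4$. The two determinants then have absolute values $1$ and $1/\sqrt2$. So Lemma~(1.2) follows.
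\msn
{\bf Lemma~1.3.} {\it The following holds for all sufficiently small $\ep>0$. Consider a finite arrangement in $\C^2$ such that $T$ contains $L=\{y=0\}$ and $L'=\{y=\theta x\}$ with $0<|\theta|\les\ep$. Let $E\subset\C^*$ be the set of nonzero $x$-coordinates of singular points on $L\cup L'$. Assume $x_0\in E$ is on the boundary of an open disk of radius at least $|x_0|/2$ which does not meet $E$. Then there is an $\ep$-bad point within distance $|x_0|/10$ of $(x_0,0)$.}
\msn
{\it Proof.} Suppose there are counterexamples, indexed by $n$, with $\ep_n\to0$. In each of them we pass to the coordinates
$$\bigl(\zeta(x-x_0)/\theta x_0,\,\,y/\theta x_0\bigr),$$
which are again called $(x,y)$. Here $|\zeta|=1$, and $\zeta$ is chosen so that the disk touches the real axis at $0$ from above. This change is a similarity. Now $L=\{y=0\}$, the lines $L'$ pass through $(0,1)$ and converge to $\{y=1\}$, and the radii of the disks tend to infinity. In any fixed bounded region all the $T$-points are $\ep_n$-good for large $n$. Moreover
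$$\hbox{any limit $(x,y)\in\C^2$ of singular points on $L\cup L'$ has ${\rm Im}\,x\les0$.}\leqno(1.3.1)$$
\sk
Suppose that, along a subsequence, $\ep_n$-tight quadruples of concurrent lines of the arrangements converge to four lines through a {\it real} point $(x,y)$, with unit directions $(u_i,v_i)$. We claim that these directions are real. Choose $y_1\in\{0,1\}$ with $y_1\ne y$. If $v_i\ne0$, the $i$th line meets $L$ or $L'$ at a singular point converging to $(x+(y_1-y)u_i/v_i,\,y_1)$. So (1.3.1) gives
$$(y_1-y)\,{\rm Im}(u_i\bar v_i)\les0,$$
and this is trivial if $v_i=0$. Since $\sum_iu_i\bar v_i=0$, equality holds for each $i$, as claimed.
\sk
Let $D\subset\R^2$ be the closed disk with center $0$ and radius $1+2/(1-\kappa)$. By the claim and compactness, there is $\eta>0$ such that for large $n$ every $\ep_n$-tight quadruple through a point within $\eta$ of $D$ is $\delta$-close to a real $0$-tight one.
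\sk
Call $(Z,M)$ a {\it state} if $Z$ is a $T$-point and $M\in T$ is a line not containing $Z$ whose direction is $\delta$-close to a real one. If $Z$ is within $\eta$ of $D$ and $n$ is large, then $Z$ is $\ep_n$-good. So we can apply Lemma~(1.2) to an $\ep_n$-tight quadruple at $Z$ with $L_1,L_2,L_3\in T$, and get a new state $(Z',L_j)$.
\sk
We start from $(Z_0,M_0)$, where $Z_0$ is a singular point with $x=0$ on one of $L,L'$, and $M_0$ is the other line. As long as the states $(Z_k,M_k)$ are defined, we have
$$0<\dist(Z_k,M_k)\les\kappa^k,\q|Z_{k+1}-Z_k|\les2\kappa^k.\leqno(1.3.2)$$
Fix $r$ with $2\kappa^r/(1-\kappa)<\eta/2$. Passing to subsequences, we see by induction on $k\les r$ that the $k$th state is defined, and converges to a point of $D$ and a line defined over $\R$. Indeed, the four lines used at $Z_k$ have real limits by the claim. The limit of $Z_{k+1}$ is then the intersection of two real lines, which are transversal by (1.2.1).
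\sk
Now fix a large $n$ such that $Z_r$ is within $\eta/2$ of $D$. By (1.3.2) all the later points stay within $\eta/2$ of $Z_r$. So the process never stops, and the positive numbers $\dist(Z_k,M_k)$ tend to $0$. This is impossible in a finite arrangement, and Lemma~(1.3) is proved.
\ms
The next lemma is a variant of the count behind the well-separated pair decomposition \cite{CK}.
\msn
{\bf Lemma~1.4.} {\it Let ${\mathcal G},{\mathcal B}$ be finite subsets of $\PP^2$. Assume that for each $P\in{\mathcal G}$ there is $\rho>0$ such that the other points of ${\mathcal G}$ are at distance at least $\rho/4$ from $P$, and ${\mathcal B}$ contains two points within $25\rho$ of $P$ at mutual distance at least $\rho/2$. Then $|{\mathcal G}|\les C|{\mathcal B}|$ with $C$ an absolute constant.}
\msn
{\it Proof.} Order ${\mathcal B}$ as $B_1,B_2,\dots$ so that each $B_j$ maximizes $s_j:=\dist(B_j,\{B_1,\dots,B_{j-1}\})$, where $s_1:=\infty$. The $s_j$ are non-increasing. For $P$ and $\rho$ as above, each point of ${\mathcal B}$ is within $\rho/5$ of some $B_j$ with $s_j>\rho/5$. Hence there are two such points $B_i,B_j$ ($i<j$) within $26\rho$ of $P$, and $\rho/5<s_j\les52\rho$. Assign $P$ to $j$. The points assigned to $j$ lie within $130s_j$ of $B_j$, and have mutual distances at least $s_j/208$. Their number is bounded by comparing volumes. So Lemma~(1.4) follows.
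\msn
{\bf Proposition~1.5.} {\it There is no sequence of line arrangements in $\PP^2$, with subsets $T$, Fubini-Study metrics, and numbers $\tau>0$, such that $t\to\infty$, $\tau\to0$, and only $o(t^2)$ $T$-pairs meet at $\tau$-bad points.}
\msn
{\it Proof.} Suppose there is one. We say good and bad for $\tau$-good and $\tau$-bad. Fix a small absolute constant $\ep>0$ for which Lemma~(1.3) holds.
\sk
The angle between two lines at their intersection is their Fubini-Study distance in the dual plane. Cover the dual plane by finitely many sets of diameter at most $\ep/2$. By the Cauchy-Schwarz inequality, a fixed positive proportion of the pairs in $T$ then have angle at most $\ep/2$. So there are at least $c't^2$ good points $P$ lying on such a pair $L,L'\in T$, where $c'>0$ is fixed. Choose one pair for each $P$. Let $Q\ne P$ be a singular point of $L\cup L'$ nearest to $P$, say $Q\in L$, and set $\rho:=\dist(P,Q)$.
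\sk
We discard the $P$ with $\rho>t^{-1/4}$. There are $O(t^{1/2})$ of them on each line of $T$, by comparing areas. We also discard the $P$ for which $Q$ is bad. There are $o(t^2)$ of these, since a point of the round sphere $L$ is a nearest neighbor of at most six other points of a finite set. Let ${\mathcal G}$ be the set of remaining points, and ${\mathcal B}$ be the set of bad points. Then $|{\mathcal G}|\ges c't^2/2$ and $|{\mathcal B}|=o(t^2)$. We get a contradiction once the hypothesis of Lemma~(1.4) is verified.
\sk
Take $P\in{\mathcal G}$. Use the unitary affine chart centered at $P$, rescaled so that $L=\{y=0\}$ and $Q=(1,0)$. Then $L'=\{y=\theta x\}$ with $|\theta|\les\ep$. On the ball of radius 30, the Fubini-Study metric is $(1+o(1))\rho$ times the Euclidean one. Thus good points in this ball are $\ep$-good for the Euclidean metric. It is enough to prove the following.
\skn
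(a) Any good point $P'\ne0$ has $|P'|\ges1/3$.
\skn
(b) There are bad points $B,B'$ with $|B-Q|\les0.2$, $|B'-Q|\ges0.9$, and $|B'|\les22$.
\sk
For (a) we may assume $|P'|<1$, so that $P'\notin L$. By (1.1.1), two lines through $P'$ have $|v_i|\ges1/2$. They meet $L$ at distinct singular points of norm at most $3|P'|$. One of these is not $0$, and has norm at least 1. This gives (a).
\sk
For (b), let $E$ be as in Lemma~(1.3). We have $1\in E$, and $|1/x|^2\les1+\ep^2$ for $x\in E$. Let $x_{\pm}\in E$ maximize $\pm{\rm Re}(1/x)$. If the maximum $\lambda$ is positive, then $\{\pm{\rm Re}(1/x)>\lambda\}$ is an open disk disjoint from $E$, with $0$ and $x_{\pm}$ on its boundary. So Lemma~(1.3) applies to $x_{\pm}$ in that case. Since ${\rm Re}(1/x_+)\ges1$, we have $|1/x_+-1|\les\ep$, and we get $B$.
\sk
A tight quadruple at $P$ containing $L,L'$ contains a third line $N\in T$. By (1.1.1) it has the form $\{x=\sigma y\}$ with $\sigma=O(\sqrt{\ep})$. A tight quadruple at $Q$ containing $L$ contains another line $M$ with $|u|^2\ges(1-\ep)/3$. The $T$-point
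$$Q':=M\cap N=(\sigma y_0,y_0)$$
satisfies $0<|Q'|\les2$ and $|Q'-Q|\ges0.9$. If it is bad, we set $B':=Q'$.
\sk
If $Q'$ is good, then $|y_0|\ges1/4$ by (a). Take a tight quadruple at $Q'$ containing $N,M$. Apply the shear $(x,y)\mapsto(x-\sigma y,y)$, which fixes $L$ pointwise. We get an $O(\sqrt{\ep})$-tight quadruple through $(0,y_0)$, with unit directions $(u_i,v_i)$. Set
$$w_i:=-\bar u_iv_i/y_0.$$
If $w_i\ne0$, the $i$th line meets $L$ at a point with $1/x=w_i/|u_i|^2$. We have $w_i=0$ for $N$, and $w_i=1/(1+|y_0|^2)\ges1/5$ for $M$. Since $\sum_iw_i=O(\sqrt{\ep})$, one of the other two lines has ${\rm Re}\,w_i\les-1/20$. Therefore ${\rm Re}(1/x_-)\les-1/20$, so that ${\rm Re}\,x_-<0$ and $|x_-|\les20$. Lemma~(1.3) gives a bad point $B'$ within $|x_-|/10$ of $(x_-,0)$. As $|x_--1|\ges\max(1,|x_-|)$, we get (b). Proposition~(1.5) is proved.
\bs\bs
\vbox{\centerline{\bf 2. Balanced metrics}
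\bsn
In this section we derive two identities from a balanced Hermitian metric, and prove Theorem~3.}
\msn
{\bf 2.1.~Two identities.} Assume $t>3$, and $a_P<2t/3$ for all $P$. Then there is a Hermitian metric on $\C^3$ such that the unit normal vectors $\nu_k$ of the lines satisfy
$$\textstyle\sum_{k\in T}\nu_k\nu_k^*=\tfrac t3\,{\rm Id}.\leqno(2.1.1)$$
This is the balanced metric of a stable configuration, see \cite[Proposition 2.5]{BP} and also \cite{Fo}. (It is found by minimizing $\sum_{k\in T}\log|g\nu_k|$ over $g\in{\rm SL}_3(\C)$. The hypothesis makes this function proper.)
\sk
For a singular point $P$, the $\nu_k$ ($k\in I_P$) lie in the Hermitian plane $P^{\perp}$. The Hopf map sends them to unit vectors $\xi_{k,P}\in\R^3$ with
$$2\,|\langle\nu_j,\nu_k\rangle|^2=1+\xi_{j,P}\cdot\xi_{k,P}.$$
Identify $P^{\perp}$ with the tangent plane at $P$. The direction $e_k$ of $X_k$ satisfies $e_ke_k^*={\rm Id}-\nu_k\nu_k^*$ there. So four lines through $P$ are $\ep$-tight if and only if the sum of their vectors $\xi_{k,P}$ has norm at most $2\ep$. Set
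$$\textstyle\xi_P:=\sum_{k\in I_P\cap T}\xi_{k,P},\q\eta_P:=\sum_{k\in I_P\setminus T}\xi_{k,P}.$$
By (2.1.1) we have $\sum_{k\in T}\bigl(2|\langle\nu_j,\nu_k\rangle|^2-\tfrac23\bigr)=0$ for every $j\in[1,d]$. Sum this over $j\in T$ and over $j\notin T$, grouping the terms with $j\ne k$ by the point $X_j\cap X_k$. We get
$$\textstyle\sum_P\bigl(|\xi_P|^2+\tfrac13a_P(a_P-4)\bigr)=-\tfrac43t,\leqno(2.1.2)$$
$$\textstyle\sum_P\bigl(\xi_P\cdot\eta_P+\tfrac13a_Pb_P\bigr)=0.\leqno(2.1.3)$$
The first identity is the computation of \cite{BP} with equal weights.
\msn
{\bf 2.2.~Proof of Theorem~3.} Suppose (i) fails. Take a sequence of arrangements with $m_P<2d/3$ and $n_2+n_3=o(d^2)$, where $n_i$ is the number of points of multiplicity $i$. Note that $d>3$. For $T=[1,d]$, the identity (2.1.2) reads
$$\textstyle4n_2+3n_3=4d+\sum_{m_P\ges5}m_P(m_P-4)+3\sum_P|\xi_P|^2.$$
Hence $d\to\infty$, and only $o(d^2)$ pairs meet at points with $m_P\ne4$. There are also numbers $\tau\to0$ such that only $o(d^2)$ points have $|\xi_P|>\tau$. This contradicts Proposition~(1.5).
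\sk
Suppose (ii) fails. Call $P$ {\it regular} if $m_P=m$ and $a_P\ges3$. We have a sequence with $m$ fixed and $t\to\infty$, in which only $o(t^2)$ $T$-pairs meet at non-regular points. In particular $\max_Pa_P=o(t)$, and (2.1) applies. Set $w:=1/(m-3)$, and add $2w$ times (2.1.3) to (2.1.2). The term of $P$ is bounded in absolute value by a constant times the number of $T$-pairs meeting at $P$. So we get
$$\sum_{P\,{\rm regular}}\Bigl(|\xi_P+w\eta_P|^2+w^2\bigl(b_P^2-|\eta_P|^2\bigr)+f(a_P,b_P)\Bigr)\les o(t^2),\leqno(2.2.1)$$
where $f(a,b):=\tfrac13a(a-4)+\tfrac23wab-w^2b^2$. The relevant values are
$$\begin{array}{ll}f(3,1)=f(4,0)=0&\hbox{if}\,\,\,m=4,\\f(3,2)=0,\q f(4,1)=\tfrac{13}{12},\q f(5,0)=\tfrac53&\hbox{if}\,\,\,m=5.\end{array}$$
Thus the three summands in (2.2.1) are nonnegative. For suitable $\tau\to0$, all but $o(t^2)$ regular points therefore satisfy
$$f(a_P,b_P)=0,\q|\xi_P+w\eta_P|\les\tau,\q b_P^2-|\eta_P|^2\les\tau^2.$$
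Such points are $\tau$-good. This is clear for $m=4$. For $m=5$ we have $I_P\setminus T=\{j,k\}$, and the last inequality means $|\xi_{j,P}-\xi_{k,P}|\les\tau$. So each of $X_j,X_k$ forms a $\tau$-tight quadruple with the three lines of $T$ through $P$. This again contradicts Proposition~(1.5), and Theorem~3 is proved.
\bs\bs
\vbox{\centerline{\bf 3. Closed sets of lines}
\bsn
In this section we show that a line arrangement which is not a pencil is generated by $O(\log d)$ of its lines.}
\msn
{\bf 3.1.~Definitions.} Let $X\subset\PP^2$ be a line arrangement which is not a pencil. For $S\subset[1,d]$, we always denote the complement by $T$, and set $s:=|S|$. We say that $S$ is {\it closed} if $a_P\ne1$ for every singular point $P$. In other words, if all the lines through $P$ but one are in $S$, then so is the last one. An intersection of closed sets is closed. A set {\it generates} $X$ if its closure is $[1,d]$.
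\sk
For closed $S$, counting pairs of lines gives
$$\textstyle\sum_Pa_Pb_P=st,\q\sum_Pa_P\les t^2,\q\sum_Pa_P^2\les2t^2.\leqno(3.1.1)$$
We use the Szemer\'edi-Trotter theorem over $\C$ in the following form, see \cite{To}, \cite{Za}. There is an absolute constant $C_0$ such that for any $s$ lines and any $b\ges2$, the number of points lying on at least $b$ of them is at most
$$C_0(s^2/b^3+s/b).\leqno(3.1.2)$$
\msn
{\bf Lemma~3.2.} {\it Let $S$ be closed with $s,t>0$. Set $\mu:=\max_Pa_P$.
\skn
{\rm(i)} We have $t-\mu\ges\min(s,t/2)$.
\skn
{\rm(ii)} For $\ga\in(0,1)$, there is $M(\ga)\ges1$ such that, if $s\ges M(\ga)$ and $t-\mu\ges\ga t$, then}
$$\textstyle\sum_{b_P\les M(\ga)}a_Pb_P\ges\ga st/2.$$
\skn
{\it Proof.} For (i), assume $a_O=\mu>t/2$ at a point $O$. A line of $S$ not containing $O$ would meet these $\mu$ lines at distinct points. Each of these points would lie on a further line of $T$, which gives $t-\mu\ges\mu$. So all the lines of $S$ contain $O$. Since $X$ is not a pencil, some line of $T$ does not contain $O$. It meets the lines of $S$ at $s$ distinct points, and each lies on another line of $T$ not containing $O$. Hence $t-\mu>s$.
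\sk
For (ii), a dyadic summation of (3.1.2) gives $\sum_{N<b_P\les s/N}b_P^2\les C_1s^2/N$ for $N\ges2$, where $C_1$ is absolute. Choose $N$ with $\sqrt{2C_1/N}\les\ga/4$. By (3.1.1) and the Cauchy-Schwarz inequality, these points contribute at most $\ga st/4$ to $\sum_Pa_Pb_P$.
\sk
If $s\ges N^2$, then at most $r:=2C_0N$ points have $b_P>s/N$, by (3.1.2). The sum of their $b_P$ is at most $s+r^2$, since two points lie on at most one line. So they contribute at most
$$(1-\ga)\,t\,(s+r^2)\les(1-3\ga/4)\,st\q\hbox{if}\,\,\,s\ges4r^2/\ga.$$
Thus (ii) holds with $M(\ga):=\max(N^2,4r^2/\ga)$, and Lemma~(3.2) is proved.
\msn
{\bf Corollary~3.3.} {\it Let $S$ be closed with $t>0$.
\skn
{\rm(i)} We have $t\ges c_1d$ for an absolute constant $c_1>0$.
\skn
{\rm(ii)} If $s\ges\ga d$ with $\ga\in(0,1/2]$, then there is $P$ with $a_Pb_P\ne0$ and $m_P\les M'(\ga)$, where $M'(\ga)$ depends only on $\ga$.}
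\msn
{\it Proof.} For (i), set $M:=M(1/2)$. We may assume $s\ges\max(t,M)$. Then Lemma~(3.2) and (3.1.1) give $st/4\les M\sum_Pa_P\les Mt^2$, that is, $s\les4Mt$.
\sk
For (ii), set $M:=M(\ga)$. If $s<M$, then $d<M/\ga$, and the assertion is trivial. Otherwise Lemma~(3.2)(ii) applies, since $t-\mu\ges\ga t$ by Lemma~(3.2)(i). Set $A:=5M/\ga^2$. The points with $b_P\les M$ and $a_P>A$ contribute at most $2Mt^2/A<\ga st/2$. So some $P$ has $a_Pb_P\ne0$ and $m_P\les M+A$. This proves Corollary~(3.3).
\msn
{\bf Proposition~3.4.} {\it The arrangement $X$ is generated by at most $C\log d$ lines, where $C$ is an absolute constant.}
\msn
{\it Proof.} Let $S$ be closed with $t>0$. We show that $O(\log d)$ lines can be added to $S$ so that the closure contains a fixed positive proportion of $T$. By Corollary~(3.3)(i), a bounded number of such steps leads from $\emptyset$ to $[1,d]$.
\sk
Assume first $a_O\ges2t/3$ for some $O$. There is a line $L\in T$ not containing $O$ (use Lemma~(3.2)(i) if $S\ne\emptyset$). At least $a_O-(t-a_O)\ges t/3$ lines of $T$ through $O$ meet $L$ at points with $a_P=2$. They all belong to the closure of $S\cup\{L\}$.
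\sk
In the other case we apply Theorem~3(i) to $T$. Call $I_P\cap T$ a {\it block} if $a_P\in\{2,3\}$. There are at least $ct^2$ blocks, and two lines lie in at most one block. Delete successively the lines lying in fewer than $ct$ of the remaining blocks, together with these blocks. Fewer than $ct^2$ blocks are deleted. So there remains a nonempty $T'\subset T$, each member of which lies in at least $ct$ blocks contained in $T'$.
\sk
Let $S'\supset S$ be closed, and assume that $A:=S'\cap T'$ satisfies $0<|A|<ct/2$. Each member of $A$ lies in at least $ct/2$ blocks in $T'$ which contain no other member of $A$. These blocks have three elements, since $S'$ is closed. By averaging, some $L\in T'\setminus A$ lies in at least $c|A|$ of them. Their third elements are distinct, are not in $A$, and belong to the closure of $S'\cup\{L\}$. So adding one line multiplies $|A|$ by at least $1+c$. Starting from one line of $T'$, we reach $|A|\ges ct/2$ after adding $O(\log d)$ lines. Proposition~(3.4) is proved.
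\bs\bs
\vbox{\centerline{\bf 4. Aomoto complexes and Milnor fibers}
\bsn
In this section we prove Theorems~1 and 2 together with Corollary~1.}
\msn
{\bf 4.1.~Cocycles.} Cutting by a general plane changes neither $\pi_1(U)$ nor the edges of codimension 2. So we may assume that $X$ is a line arrangement, which is not a pencil since the rank is at least 3. Let $V$ be the space of $\be\in K^d$ with $\sum_k\be_k=0$ and $\om^{\al}\wedge\om^{\be}=0$. Then $b(\al)=\dim V-1$. Over any field, the last equation is equivalent to
$$\al_P\be_k=\be_P\al_k\q\hbox{for all $P$ and $k\in I_P$,}\leqno(4.1.1)$$
where $\be_P:=\sum_{k\in I_P}\be_k$, see \cite{Fa}. Indeed, the degree 2 part of the Orlik-Solomon algebra of the cone is a direct sum over the $P$. The boundary operator is injective on each summand, and applying it gives (4.1.1).
\sk
Under hypothesis (1) we have:
$$\hbox{if $\be$ satisfies (4.1.1), then $\{k\mid\be_k=0\}$ is closed.}\leqno(4.1.2)$$
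In fact, if $\be$ vanishes on $I_P\setminus\{j\}$, then (4.1.1) for $k\in I_P\setminus\{j\}$ reads $\be_j\al_k=0$.
\msn
{\bf 4.2.~Proof of Theorem~1.} By (4.1.2), an element of $V$ vanishing on a generating set is zero. So $\dim V\les C\log d$ by Proposition~(3.4).
\msn
{\bf 4.3.~Proof of Theorem~2.} Let $c,c_1$ be as in Theorem~3 and Corollary~(3.3), and set $\ep:=cc_1^2/2$. We may assume $d\ges1/(cc_1)$. Let $W\subset V$ be a nonzero subspace, and $S$ be the set of $k$ such that the coordinate $\be_k$ vanishes on $W$. It is closed by (4.1.2), hence $t\ges c_1d\ges1/c$.
\sk
Call an ordered pair of distinct $j,k\in T$ {\it linked} if $\be_j,\be_k$ are proportional on $W$. By Theorem~3(ii), at least $ct^2$ $T$-pairs meet at points $P$ with $m_P\ne m$ or $a_P\les2$. There are three cases.
\sk
If $P$ is not resonant, then $\be$ is proportional to $\al$ on $I_P$ for any $\be\in V$, by (4.1.1). So every $T$-pair meeting at $P$ is linked.
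\sk
If $P$ is resonant with $m_P=m$, then $a_P=2$, since $S$ is closed. We have $\be_P=0$ on $V$ by (4.1.1). So two of the at most eight $T$-pairs meeting at $P$ are linked.
\sk
The resonant points with $m_P\ne m$ account for at most $\ep d^2\les ct^2/2$ pairs, by (3).
\sk
There are thus at least $ct^2/8$ linked pairs, and some $k\in T$ is linked with at least $cc_1d/8$ lines. Replacing $W$ by its hyperplane $\{\be_k=0\}$ increases $s$ by at least this number. Starting from $W=V$, we get $\dim V\les8/(cc_1)$. Theorem~2 is proved.
\msn
{\bf 4.4.~Proof of Corollary~1.} If $p$ does not divide $d$, then $H^1(F,\F_p)_1=H^1(U,\F_p)$, and there is nothing to show. Assume $p$ divides $d$, and let $\al=(1,\dots,1)$. Theorem~1 gives $\be_p\les C\log d$. If no $m_P>5$ is divisible by $p$, then $\be_p$ is bounded. This follows from Theorem~2, with $m=4$ for $p=2$ and $m=5$ for $p\ges5$, and from \cite{PS2} for $p=3$. Since $b_1(F)\ges d-1$, it now suffices to show that
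$$\dim H^1(F,\F_p)_1\les d-1+M\be_p\leqno(4.4.1)$$
for an absolute constant $M$.
\sk
There is an absolute $\ga\in(0,1/3]$ such that some line of $X$ contains at least $\ga d$ singular points of multiplicity at most 3. This follows from Theorem~3(i), or from the first case of the proof of Proposition~(3.4) if some $m_P\ges2d/3$. Take an integer $M\ges\max(3,M'(\ga))$. We claim:
$$\hbox{if $\be\in V$ is constant on each $I_P$ with $m_P\les M$, then $\be$ is constant.}\leqno(4.4.2)$$
Indeed, after subtracting a multiple of $\al$, the zero set of $\be$ has at least $\ga d$ elements. It is closed, and equals $[1,d]$ by Corollary~(3.3)(ii).
\sk
Let $N$ be the largest power of $p$ dividing $d$. For $j\les N$, set $R_j:=\F_p[z]/(z-1)^j$, and let every meridian in $\pi:=\pi_1(U)$ act on it by $z$. Since $F\to U$ is the cyclic covering of degree $d$ sending each meridian to $1\in\Z/d\Z$, we have $H^1(F,\F_p)_1\cong H^1(\pi,R_N)$.
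\sk
For $j\ges2$, consider the exact sequence $0\to R_{j-1}\to R_j\to\F_p\to0$. The invariants of $R_j$ map to zero in $\F_p$. Hence
$$\dim H^1(\pi,R_j)=\dim H^1(\pi,R_{j-1})+\dim V_j-1,\leqno(4.4.3)$$
where $V_j\subset\A^1$ is the image of $H^1(\pi,R_j)$.
\sk
Let $\varphi:\pi\to R_j$ be a crossed homomorphism with image $\be\in V_j$. At a singular point $P$ there are meridians $g_k$ ($k\in I_P$) whose product $g$ commutes with each of them. This gives
$$(z^{m_P}-1)\,\varphi(g_k)=(z-1)\,\varphi(g)\q(k\in I_P).$$
Modulo $(z-1)^2$ this is (4.1.1), so $V_j\subset V$. If $m_P<j$, then $z^{m_P}-1\ne0$ in $R_j$. The differences $\varphi(g_k)-\varphi(g_{k'})$ are then non-units, and $\be$ is constant on $I_P$. By (4.4.2) we get $\dim V_j\les1$ for $j>M$. Now (4.4.1) follows from (4.4.3), since $\dim H^1(\pi,R_1)=d-1$. Corollary~1 is proved.
\msn
{\bf Remarks.} (i) Both theorems fail for matroids which are not realizable over $\C$. For the affine plane over $\F_{2^r}$ we have $d=4^r$, and (4.1.1) defines the dual of the binary code spanned by the lines. This code has dimension $3^r$ (see \cite{AK}), so $\be_2=4^r-3^r-1$. For the affine space $\F_4^r$ all the multiplicities are 4, and the $\F_2$-linear functions show that $\be_2\ges2r$.
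\ms
(ii) The logarithm enters only through the blocks with three elements in the proof of Proposition~(3.4). Such blocks can occur even if $X$ has no resonant triple point, since the lines of $S$ are ignored. Theorem~3(ii) controls them when the number of ignored lines is essentially constant, and this is the reason for hypothesis (3).

\end{document}
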